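\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{The Wada property for the real secant method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which basins of attraction of the real secant map share their boundaries. For an arbitrary real polynomial, a point on the boundary of two basins lies on the boundary of all of them. The only exception, which does occur, is the pair of external roots in even degree. When all roots are real we prove the Wada property for the internal roots: after adding a null set to each of their basins, all of them have the same boundary. When the roots are also simple, we show that the two external basins have a strictly larger boundary, and we describe it.
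\end{abstract}

\maketitle

\section{Introduction}

A root finding algorithm divides its initial conditions into basins, one for each solution that it can reach. For Newton's method on the Riemann sphere all basins have the same boundary, the Julia set. This is the \emph{Wada property}, and it follows from Montel's theorem. In this paper we ask whether the real secant method, for which that tool is not available, behaves in the same way.

Let $p$ be a monic real polynomial of degree $k$ whose distinct real roots are $\alpha_1<\dots<\alpha_n$, with $n\ge2$ and arbitrary multiplicities. We call $\alpha_1$ and $\alpha_n$ \emph{external}, and the other real roots \emph{internal}. Write $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$, and put $q(x,y)=p[x,y]$. The \emph{secant map} is
\[
S(x,y)=\Big(y,\;y-\frac{p(y)}{q(x,y)}\Big).
\]
Let $\delta_S=\{q=0\}$, and let $E_S\subset\R^2$ be the set of seeds whose orbit never meets $\delta_S$. The \emph{basin} of a root $\alpha$ is the open set
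\[
A(\alpha)=\{P\in E_S\mid S^m(P)\to(\alpha,\alpha)\}.
\]
Our object of study is the common boundary
\[
J=\bigcap_{\ell=1}^n\partial A(\alpha_\ell)=\bigcap_{\ell=1}^n\overline{A(\alpha_\ell)}.
\]

\subsection*{Earlier work}
For simple real roots, Garijo and Jarque \cite[Theorem A(d)]{GJ19} proved that $J$ contains the $n(n-1)$ \emph{focal points} $Q_{i,j}=(\alpha_i,\alpha_j)$, $i\ne j$. In \cite{GJ20} they showed that, if $\alpha$ has even multiplicity, then $(\alpha,\alpha)$ is on the boundary of the basin of every simple root. They suggested that this should hold for all roots. Gardini, Garijo and Jarque \cite{GGJ21} described the outer boundary of the immediate basin of an internal root, assuming that it is piecewise smooth.

A critical point $\zeta$ of $p$ with $p(\zeta)\ne0$ gives a \emph{critical three-cycle} $(\zeta,\zeta)\mapsto(\zeta,\infty)\mapsto(\infty,\zeta)$, which may attract an open set \cite{BF18,GJ19}. A model for its basin is analysed in \cite{FGJ24}, and the dynamics near infinity in \cite{GJ22}. To our knowledge, only the special points above had been shown to belong to $J$.

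\subsection*{Statement of the main results}
A focal point is trivially on the boundary of two basins. Our first result says that, with one exception, this alone forces a point to be in $J$. Call a pair $i\ne j$ \emph{admissible} if $k$ is odd or $\{i,j\}\ne\{1,n\}$.

\begin{thmA}
Let $p$ be any polynomial as above, and let $i,j$ be an admissible pair.
\begin{itemize}
\item[(a)] A connected open set that meets $A(\alpha_i)$ and $A(\alpha_j)$ meets every basin. In particular,
\[
\partial A(\alpha_i)\cap\partial A(\alpha_j)=J.
\]
\item[(b)] If $n\ge4$, or if $n=3$ and $k$ is odd, such a set also meets $J$. Hence $J$ disconnects the plane.
\item[(c)] $J$ contains all focal points, admissible or not, and the point $(\alpha,\alpha)$ for every root $\alpha$ of even multiplicity.
\end{itemize}
\end{thmA}

Statement (b) covers every polynomial with at least three real roots, all simple. Statement (c) settles the question of \cite{GJ20}.

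The Wada property asks for more, namely that the whole boundary of a basin be $J$. Arcs of $\delta_S$ can have the same basin on both sides, so the question has to be asked for the \emph{filled basin}
\[
B(\alpha)=\operatorname{int}\overline{A(\alpha)}.
\]

\begin{thmB}
Let $\alpha=\alpha_i$ be an internal root of multiplicity $d$. Assume that all roots of $p$ are real or, more generally, that $\log|p(x)/(x-\alpha)^d|$ is concave on $(\alpha_{i-1},\alpha_{i+1})$. Then
\[
\partial B(\alpha)=J,
\]
and $B(\alpha)\setminus A(\alpha)$ has measure zero. Without this assumption the equality can fail, even if all real roots are simple.
\end{thmB}

The last result completes the picture for simple real roots. The Wada property holds exactly for the internal ones.

\begin{thmC}
Let $p$ have $k\ge3$ simple real roots, and let $\alpha$ be external. Then $J\subsetneq\partial B(\alpha)$. Moreover, the following statements hold.
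\begin{itemize}
\item[(a)] If $k$ is even, then $\partial B(\alpha_1)=\partial B(\alpha_k)$. In particular, the exception in Theorem A(a) cannot be removed.
\item[(b)] If $k$ is odd, every point of $\partial B(\alpha)\setminus J$ has a neighbourhood in which almost every seed is attracted either by $\alpha$ or by the three-cycle of the critical point adjacent to $\alpha$.
\end{itemize}
\end{thmC}

We do not treat the analogue of Theorem C for multiple roots.

Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} prove Theorems A, B and C, respectively. The first proof is topological. The second shows that an orbit which stays between the two neighbours of a root, without converging, has an expanding invariant cone. Lemma \ref{lem:trap} is in the spirit of Kahan's comparison of the Newton and secant iterations \cite{Kah79,Kah16}, and the projective invariance used in Section \ref{sec:C} can be found in his work.

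\section{The secant map on the torus: Proof of Theorem A}\label{sec:A}

Let $z=z(x,y)$ be the second component of $S$; it is symmetric in $x$ and $y$. If $\alpha$ is a root and $g(x)=p(x)/(x-\alpha)$, then $q=g(y)+(x-\alpha)g[x,y]$. This gives the classical error formula
\begin{equation}\label{eq:err}
z-\alpha=(y-\alpha)\Big(1-\frac{g(y)}q\Big)=(x-\alpha)(y-\alpha)\frac{g[x,y]}q .
\end{equation}
When $\alpha=0$ and $x,y$ are not roots, it follows by symmetry that
\begin{equation}\label{eq:ratio}
\frac{g(x)}{g(y)}=\frac{1-z/x}{1-z/y}.
\end{equation}

As in \cite{GJ19}, we pass to the torus $\hat\R^2$, where $\hat\R=\R\cup\{\infty\}$. Set $z=\infty$ when $q=0\ne p(y)$, and $z(x,\infty)=z(\infty,x)=x$. Then $S$ is continuous outside the finite set
\[
\mathcal I=\{(\alpha_i,\alpha_j)\mid 1\le i,j\le n\}\cup\{(\infty,\infty)\}.
\]
A seed $(x_0,x_1)$ generates a \emph{sequence} by $x_{m+1}=z(x_{m-1},x_m)$. If $m\ge1$, $(x_{m-1},x_m)\notin\mathcal I$ and $x_m$ is a root $\alpha$, we say that the sequence \emph{lands} on $\alpha$, and we set all later terms equal to $\alpha$.

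A seed is \emph{singular} if its orbit reaches $\mathcal I$ before landing. Off the lines $y=\alpha_i$ the map $S$ is finite-to-one, so there are only countably many singular seeds. Let $X$ be the set of all other seeds. For a connected open set $U\subset\R^2$, the set $U\cap X$ is path connected. Put
\[
\hat A(\alpha)=\{P\in X\mid x_m\to\alpha\}.
\]

For small $\varepsilon>0$, let $T(\alpha)=(\alpha-\varepsilon,\alpha+\varepsilon)^2$ if $\alpha$ is simple, and $T(\alpha)=(\alpha-\varepsilon,\alpha)^2\cup(\alpha,\alpha+\varepsilon)^2$ otherwise. Part (a) of the next lemma is known; see \cite{GJ19,GJ20}.

\begin{lemma}\label{lem:local}
For all small $\varepsilon$ the following statements hold.
\begin{itemize}
\item[(a)] $S(T(\alpha))\subset T(\alpha)\subset A(\alpha)$.
\item[(b)] If $x_0\in\hat\R$ is not a root, every $(x,y)$ close to $(x_0,\alpha)$ with $y\ne\alpha$ is mapped into $T(\alpha)$.
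\item[(c)] An orbit whose sequence tends to $\alpha$ without landing enters $T(\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
For a simple root this is immediate from \eqref{eq:err}. Let $\alpha=0$ be multiple. Near $0$, both $|g|$ and $|p|$ increase with $|x|$ on each side, so \eqref{eq:err} gives $0<z/y<1$ on $T(0)$. The sequence is thus monotone, and its limit is $0$ because $p(y)=q\,(y-z)\to0$. This proves (a). In (b), $g(y)/q\to0$, so $z/y\to1$.

If (c) fails, the signs eventually alternate. For even multiplicity, $z$ lies outside the segment between $x$ and $y$, so $|z|>|x|$. For odd multiplicity, $z$ lies between $x$ and $0$, so $|g(x)|<|g(y)|$ by \eqref{eq:ratio}. Both conclusions contradict convergence to $0$.
\end{proof}

It follows that each $x_m$ is continuous on $X$, that $\hat A(\alpha)$ is open in $X$, and that $A(\alpha)$ is open in $\R^2$. Since $S$ is a local diffeomorphism off an algebraic curve, preimages of null sets are null. In particular $E_S$ has full measure. Hence an open subset of $\R^2$ meets $\hat A(\alpha)$ if and only if it meets $A(\alpha)$.

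\begin{lemma}\label{lem:path}
Let $i,j$ be admissible. A path $\gamma:[0,1]\to X$ from $\hat A(\alpha_i)$ to $\hat A(\alpha_j)$ meets $\hat A(\beta)$ for every real root $\beta$.
\end{lemma}

\begin{proof}
Write $x_m(t)$ for the sequence of $\gamma(t)$, and suppose that $\gamma$ misses $\hat A(\beta)$. Then $x_m(t)\ne\beta$ for all $t$ and all $m\ge1$. If $k$ is even, we may assume that $\alpha_i$ is internal. Fix $m\ge1$ such that $(x_m,x_{m+1})$ is in $T(\alpha_i)\cup\{(\alpha_i,\alpha_i)\}$ at $t=0$, and in $T(\alpha_j)\cup\{(\alpha_j,\alpha_j)\}$ at $t=1$.

The roots cut the circle $\hat\R$ into $n$ gaps. Prolong the path $x_m(t)$ by two short segments so that it runs from $\alpha_i$ to $\alpha_j$. Let $\alpha'$ be the first root other than $\alpha_i$ that it reaches. After its last earlier visit to $\alpha_i$, it crosses a gap $G$ with endpoints $\alpha_i$ and $\alpha'$. This gap is bounded if $k$ is even. By Lemma \ref{lem:local}(a,b) there are $0\le t_0<t_1\le1$ such that $x_m(t)\in G$ on $[t_0,t_1]$, and $(x_m,x_{m+1})$ is in $T(\alpha_i)$ at $t_0$ and in $T(\alpha')$ at $t_1$.

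Let $f(x)=p(x)/(x-\beta)$. It vanishes at both ends of $G$ and has constant sign on $G\cap\R$; for the unbounded gap this uses that $\deg f$ is even. So $f'$ has opposite signs in $G$ near its two ends. If $\varepsilon$ is small, $f[x_m,x_{m+1}]$ therefore has opposite signs at $t_0$ and $t_1$. The same holds for
\[
D(x,y)=\frac{f[x,y]}{\big((x-\beta)(y-\beta)\big)^{k-2}} .
\]
This function is real valued and continuous on $(\hat\R\setminus\{\beta\})^2$, and $D(x,\infty)=D(\infty,x)=(x-\beta)^{2-k}\ne0$ for finite $x$. The pair $(\infty,\infty)$ does not occur, since $\gamma\subset X$. So for some $t\in(t_0,t_1)$ both $x_m$ and $x_{m+1}$ are finite and $f[x_m,x_{m+1}]=0$. There $q=f(x_{m+1})=f(x_m)\ne0$, and \eqref{eq:err} gives $x_{m+2}=\beta$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem A}
Statement (a) follows from Lemma \ref{lem:path}, applied to a path in $U\cap X$, where $U$ is the given open set.

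Under the hypothesis of (b), for each admissible pair $i,j$ there is a third index $\ell$ such that both $i,\ell$ and $\ell,j$ are admissible. Cut the path at a point of $\hat A(\alpha_\ell)$, keep the piece with the shorter parameter interval, and repeat. Every piece meets every $\hat A(\beta)$, so the pieces shrink to a point of $J\cap U$. Taking $U=\R^2\setminus J$ shows that this set is not connected.

For (c), fix a root $\beta$ and let $f(x)=p(x)/(x-\beta)$. By \eqref{eq:err}, a seed with $x\ne y$ and $f(x)=f(y)\ne0$ lands on $\beta$. If $\alpha\ne\beta$ has even multiplicity, then $f$ has a strict extremum at $\alpha$, so such seeds accumulate at $(\alpha,\alpha)$. As $(\alpha,\alpha)\in\overline{T(\alpha)}$, we get $(\alpha,\alpha)\in J$.

Seeds $(\alpha_i,y)$ and $(x,\alpha_j)$ near $Q_{i,j}$ land on $\alpha_i$ and $\alpha_j$, respectively. Let $\beta$ be a third root. If $\alpha_i$ or $\alpha_j$ has odd multiplicity, there are seeds with $f(x)=f(y)\ne0$ arbitrarily near $Q_{i,j}$. Otherwise, take $y,z$ close to $\alpha_j$ and on opposite sides of it, with $f(y)=f(z)$. The number $p(y)/(y-z)$ is small, and it changes sign when $y$ and $z$ are exchanged. So we can arrange that $p(x)/(x-z)=p(y)/(y-z)$ for some $x$ close to $\alpha_i$. Then $S(x,y)=(y,z)$, and $(x,y)$ lands on $\beta$. \qed

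\section{Internal roots: Proof of Theorem B}\label{sec:B}

Assume that $\alpha=0$ satisfies the hypothesis of Theorem B, and let $I$ be the open interval between the neighbouring roots. The hypothesis is invariant under $x\mapsto-x$, so each statement about positive terms has a mirror image. Put
\[
h(x)=\Big|\frac x{p(x)}\Big|,\qquad w(x)=\frac{xh'(x)}{h(x)} .
\]
Then $\log h+(d-1)\log|x|$ is convex on $I$, and $\inf_I h>0$. On each side of $0$ the function $h$ is log-convex and strictly convex, and $|p|$ is log-concave. If $d=1$, then $h$ is log-convex on all of $I$. Convexity also gives
\begin{equation}\label{eq:conv}
w(\lambda x)\le\lambda w(x)\quad(0<\lambda\le1),\qquad
\frac{h(x)}{h(\lambda x)}\le\lambda^{d-1}e^{(1-\lambda)(w(x)+d-1)}\quad(\lambda>0,\ \lambda x\in I).
\end{equation}

Along a smooth curve of seeds, write $\xi_x$ for the derivative of $\log|x|$. Differentiating \eqref{eq:ratio}, we obtain for three consecutive terms
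\begin{equation}\label{eq:lin}
\Big(\frac z{x-z}-\frac z{y-z}\Big)\xi_z=\Big(w(x)+\frac z{x-z}\Big)\xi_x-\Big(w(y)+\frac z{y-z}\Big)\xi_y .
\end{equation}

If $x,y$ have the same sign and $L$ is the affine function interpolating $h$ at these points, then
\begin{equation}\label{eq:chord}
z=-xy\,\frac{L'}{L(0)}=y\Big(1-\frac{h(x)}{L(0)}\Big).
\end{equation}
For $x,y>0$, the slope $L'$ increases and $L(0)$ decreases when $x$ or $y$ increases. We say that the pair \emph{jumps} if $z$ is finite and has the opposite sign. For $0<b<a$ this means $L'>0$ and $L(0)>0$, that is, $h(a)>h(b)$ and $|p(a)|>|p(b)|$.

Call a sequence \emph{lingering} if it lies in $I\setminus\{0\}$, does not tend to $0$, and any two consecutive terms $x,y$ satisfy:
\begin{itemize}
\item[(L1)] if $xy>0$, then $L(0)>0$;
\item[(L2)] if $xy<0$ and $d$ is even, then $|p(y)|<|p(x)|$.
\end{itemize}

\begin{lemma}\label{lem:conf}
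Let $U$ be a connected open set that meets $A(0)$ and no other basin. For almost every seed in $U\setminus A(0)$, the sequence is lingering from some term on.
\end{lemma}

\begin{proof}
Let $P\in(U\cap X\cap E_S)\setminus A(0)$, and take a path in $U\cap X$ from a point of $A(0)$ to $P$. No $x_m(t)$ with $m\ge1$ is a nonzero root. Choose $m_0\ge1$ such that the orbit at $t=0$ is in $T(0)$ from time $m_0$ on. By continuity, $x_m(t)\in I$ for all $t$ and all $m\ge m_0$. Fix such an $m$ and write $(x,y)=(x_m(t),x_{m+1}(t))$. Since the next term is finite, $q(x,y)\ne0$ whenever $xy\ne0$.

Near the coordinate axes, a pair of equal signs has $L(0)>0$. So the boundary in $I^2$ of the open set $\{xy>0,\ L(0)<0\}$ lies in $\{xy>0,\ q=0\}$. Our path starts outside this open set and cannot cross its boundary. This gives (L1).

Let $d$ be even. The set of $t$ with $xy<0$ and $|p(y)|>|p(x)|$ is open and does not contain $0$. It is also closed. Indeed, at a limit point with $x\ne0$ we have $y\ne0$ and $p(x)\ne p(y)$. At a limit point with $x=0$ the sequence would have landed, and nearby pairs would lie in $T(0)\cup\{(0,0)\}$ by Lemma \ref{lem:local}. So the set is empty, which gives (L2).
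\end{proof}

Our goal is to prove that the seeds of lingering sequences form a null set.

\begin{lemma}\label{lem:itin}
A lingering sequence contains infinitely many pairs of consecutive terms of equal sign, and all of them jump. In any such pair other than the initial one, the term of larger modulus comes first if $d$ is odd, and last if $d$ is even.
\end{lemma}

\begin{proof}
If $x,y>0$ do not jump, then $L'<0$, and $0<z<\min(x,y)$ by \eqref{eq:chord}. The next chord again has negative slope, so the sequence decreases from then on. By \eqref{eq:chord} its limit is $0$, which is excluded.

Now let $xy<0$. If $d$ is even, (L2) says that $z$ lies beyond $y$. If $d$ is odd, $z$ lies between $x$ and $y$, and by \eqref{eq:ratio} it is on the side of the term where $h$ is larger. If that term is $x$, then
\begin{equation}\label{eq:brack}
\frac{h(x)}{h(y)}=\frac{1+|z/y|}{1-|z/x|},\qquad\text{so}\qquad\Big|\frac zx\Big|<1-\frac{h(y)}{h(x)} .
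\end{equation}
If the signs alternated forever, $h(x_m)$ would decrease to a positive limit, and \eqref{eq:brack} would give $x_m\to0$.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $0<b<a$ jump to $-c$. Then
\[
w(b)\le\frac c{a+c},\qquad w(a)\ge\frac c{b+c},\qquad \xi_c=\kappa_1\xi_a+\kappa_2\xi_b\quad\text{with}\quad\kappa_1,\kappa_2\ge1+\frac c{2a}.
\]
If $h$ is only assumed to be convex, the same holds with $\kappa_1,\kappa_2\ge1$.
\end{lemma}

\begin{proof}
Put $\theta_x=c/(x+c)$ and $s=1-h(b)/h(a)$. By \eqref{eq:ratio},
\[
s=\frac{\theta_b-\theta_a}{1-\theta_a}=\theta_b\,\frac{a-b}a,\qquad\frac s{1-s}=\theta_a\,\frac{a-b}b .
\]
By \eqref{eq:lin},
\[
\kappa_1=1+\frac{w(a)-\theta_b}{s(1-\theta_a)},\qquad\kappa_2=1+\frac{\theta_a-w(b)}{s(1-\theta_a)} .
\]
Comparing $h'(a)$ and $h'(b)$ with $h[a,b]$ gives $w(a)\ge\theta_b$ and $w(b)\le\theta_a$. The same comparison for $\log h$, with $\Lambda=-\log(1-s)$, gives
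\[
w(a)\ge\theta_b\frac\Lambda s\ge\theta_b\Big(1+\frac s2\Big),\qquad w(b)\le\theta_a\frac{(1-s)\Lambda}s\le\theta_a\Big(1-\frac s2\Big).
\]
Since $\theta_b>\theta_a$ and $\theta_a/(1-\theta_a)=c/a$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:trap}
Let $d=1$, and let $u,v>0$ satisfy $[-u,v]\subset I$, $w(v)<u/(u+v)$ and $w(-u)<v/(u+v)$. Then a lingering sequence has no two consecutive terms $x_m,x_{m+1}$, $m\ge1$, in $[-u,v]$.
\end{lemma}

\begin{proof}
Put $\|x\|=x/v$ for $x>0$ and $\|x\|=|x|/u$ for $x<0$. If $0<b<a\le v$ jump to $-c$, then $c/(b+c)\le w(a)\le\max(w(v),0)$. Hence $\|{-c}\|\le\kappa\|b\|$ for a fixed $\kappa<1$. Negative pairs are symmetric. For pairs of opposite signs, \eqref{eq:brack} gives a similar contraction, because $h$ is bounded above and below on $[-u,v]$. So the sequence would stay in $[-u,v]$ and tend to $0$.
\end{proof}

\begin{lemma}\label{lem:reg}
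Let $d$ be odd, and let a lingering sequence begin with $a,b,-c$, where $a>b>0$. Then $h(-c)>h(b)$, so the fourth term is negative. If $d=1$, then also $w(-c)\ge2/5$.
\end{lemma}

\begin{proof}
Equality $h(-c)=h(b)$ would make the fourth term $0$. Suppose that $h(-c)<h(b)$, so that the fourth term is some $b_1\in(0,b)$. Let $\mu=\inf_{(0,b]}h$.

\smallskip
\noindent\emph{Case (i): $h(-c)\le\mu$.} As long as no two consecutive terms are negative, the positive terms decrease and the negative ones lie in $[-c,0)$. This follows from Lemma \ref{lem:itin} and the monotonicity in \eqref{eq:chord}. Suppose that $-c_1,-c_2$ is the first negative pair, preceded by $b_*\in(0,b]$. Then $h(-c_1)>h(b_*)\ge h(-c)$, so $h(-c_2)>h(-c_1)$ by convexity, and the pair does not jump.

Hence there is no negative pair. The positive terms decrease to a limit, which is positive by Lemma \ref{lem:local}(a). Applying \eqref{eq:brack} to each negative term $y$ and its two neighbours, we get $h(y)\to0$. This contradicts $\inf_Ih>0$.

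\smallskip
\noindent\emph{Case (ii): $h(-c)>\mu$ and $d\ge3$.} Since $w(b)<1$ and $\lambda e^{1-\lambda}\le1$, \eqref{eq:conv} gives
\[
h(b)/h(\lambda b)\le\lambda^2e^{3(1-\lambda)}\qquad(0<\lambda\le1).
\]
The right side is less than $3/2$, and it is less than $1$ when $\lambda\le1/3$. So $h(-c)>\frac23h(b)$, and $b_1<b/3$ by \eqref{eq:brack}. Therefore $h(b_1)>h(b)>h(-c)$, and the fifth term $b_2$ lies in $(0,b_1)$. By convexity $h(b_2)>h(b_1)$, so this pair does not jump, a contradiction.

\smallskip
\noindent\emph{Case (iii): $h(-c)>\mu$ and $d=1$.} Rescale so that $b=1$, and put
\[
\theta=\frac c{1+c},\qquad u=\tfrac43\theta^3,\qquad v=\tfrac23\theta .
\]
By Lemma \ref{lem:jump}, $w(1)<\theta$. Hence $h(x)\ge h(1)e^{-\theta(1-x)}$ for all $x\le1$ in $I$. By \eqref{eq:brack},
\[
1+\frac{b_1}{\theta(1-b_1)}=\frac{h(1)}{h(-c)}<e^\theta\le1+\tfrac74\theta .
\]
As $\theta(3-2\theta)\le9/8<8/7$, this implies $b_1<v$. The fifth term is either in $(0,b_1)$ or a negative number $-c_1$. In the latter case \eqref{eq:brack} gives
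\[
\Big(1+\frac{c_1}{b_1}\Big)\Big(1+\frac{b_1}\theta\Big)<\frac{h(-c)}{h(b_1)}\cdot\frac{h(1)}{h(-c)}\le e^\theta<1+2\theta .
\]
So $2\sqrt{c_1/\theta}<2\theta$, and $c_1<u$. Thus the fourth and fifth terms lie in $[-u,v]$.

We check the hypotheses of Lemma \ref{lem:trap}. First,
\[
w(v)<\tfrac23\theta^2\le\frac{2\theta^2}{1+2\theta^2}=\frac u{u+v}.
\]
Next, $u/c=\frac43\theta^2(1-\theta)<\frac15$, and $\log h(-c)-\log h(-u)\le\theta(1+u)$. By convexity of $\log h$,
\[
w(-u)\le\frac{u\,\theta(1+u)}{c-u}\le\frac53\Big(\theta^3(1-\theta)+\frac43\theta^6(1-\theta)\Big)\le\frac53\Big(\frac19+\frac1{12}\Big)<\frac13\le\frac v{u+v}.
\]
Lemma \ref{lem:trap} gives a contradiction, and the first assertion is proved.

\smallskip
Finally, let $d=1$, let $-c'$ be the fourth term, and suppose that $w(-c)<2/5$. Convexity of $h$ on $[-c,b]$ and \eqref{eq:brack} give
\[
w(-c)\ge\frac c{b+c}\Big(1-\frac{h(b)}{h(-c)}\Big)=\frac{c'}{b+c'},
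\]
so $c'<\frac23b$. By Lemma \ref{lem:jump} the fifth term is positive and less than $\frac23c'$. Both terms therefore lie in $[-u,v]$, where now $u=\min(c,\frac23b)$ and $v=\frac49b$. By \eqref{eq:conv},
\[
w(-u)<\frac25\le\frac v{u+v},\qquad w(v)<\frac49\cdot\frac c{b+c}\le\frac u{u+v}.
\]
This again contradicts Lemma \ref{lem:trap}.
\end{proof}

\begin{prop}\label{prop:null}
The seeds of lingering sequences form a null set.
\end{prop}

\begin{proof}
Let $K$ be the Borel set of those seeds whose coordinates have equal signs and are ordered as in Lemma \ref{lem:itin}. Every lingering orbit visits $K$, and $S^2(K)\subset K$ by Lemmas \ref{lem:itin} and \ref{lem:reg}. It suffices to show that $K$ meets each ray from the origin at most once.

A \emph{bridge} is a smooth curve of such ordered pairs, with moduli $a(t)>b(t)$ for $t\in[0,1]$, whose endpoints are in $K$ and along which $\xi_a,\xi_b>0$. Two points of $K$ on a ray are joined by a bridge. By Lemma \ref{lem:local}(a), $a\ge\varepsilon$ on $K$. So the variation of $\log a$ along a bridge is bounded by a constant. We show that $S^2$ maps bridges to bridges and that this variation grows without bound.

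Consider a positive bridge. Both endpoints jump, so all its points jump, by the monotonicity of $L'$ and $L(0)$. The third term $-c$ satisfies
\begin{equation}\label{eq:xic}
\xi_c\ge\Big(1+\frac c{2a}\Big)(\xi_a+\xi_b).
\end{equation}
In particular it is monotone in $t$, and so it stays in $I$.

\smallskip
\noindent\emph{Case (i): $d$ odd.} Consider the largest interval starting at $t=0$ on which the fourth term $-c'$ is negative and $h(-c')<h(-c)$. Put $\phi_1=c'/(b+c')$ and $\phi_2=c'/(c-c')$. Then \eqref{eq:lin} reads
\begin{equation}\label{eq:xicc}
(\phi_1+\phi_2)\,\xi_{c'}=(\phi_1-w(b))\,\xi_b+(w(-c)+\phi_2)\,\xi_c .
\end{equation}
We claim that $w(-c)+\phi_2\ge2/5$. For $d=1$ this follows from Lemma \ref{lem:reg} at $t=0$ and \eqref{eq:conv}. For $d\ge3$ we have $w(-c)>0$ by convexity. If the claim failed, then $c'/c<2/7$ and $w(-c)<2/5$, so \eqref{eq:conv} would give
\[
h(-c)/h(-c')\le\big(\tfrac27e^{5/7}\big)^2e^{2/5}<1 ,
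\]
which is false.

Since $\frac25(1+\frac s2)\ge\frac s{1+s}$ for $s=c/a$, and $w(b)\le c/(a+c)$, we deduce from \eqref{eq:xic} and \eqref{eq:xicc} that $\xi_{c'}>0$. So $c$ and $c'$ both increase. By convexity of $h$, the two conditions defining our interval persist at its right end, and it is all of $[0,1]$. The image is thus a bridge with moduli $c>c'$. As $c\ge\varepsilon$ and $a$ is bounded, \eqref{eq:xic} multiplies the variation of the logarithm of the larger modulus by at least a fixed factor greater than $1$.

\smallskip
\noindent\emph{Case (ii): $d$ even.} The terms are now $b,a,-c,-c'$. Consider the largest interval ending at $t=1$ on which $-c'\in I$, $c'>c$ and $|p(-c')|>|p(-c)|$. With $r=c'/c$, \eqref{eq:conv} gives $1<r^de^{(1-r)(w(-c)+d-1)}$. Hence
\[
1-w(-c)>2\Big(1-\frac{\log r}{r-1}\Big)>0 .
\]
Put $\sigma=r/(r-1)$ and $\nu=c'/(a+c')$. Since $r>2\log r$, we get $\sigma-w(-c)>\max(1,\sigma-1)\ge\sigma/2$. Using $w(a)>0$, \eqref{eq:lin} and \eqref{eq:xic},
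\[
(\sigma-\nu)\,\xi_{c'}=(w(a)-\nu)\,\xi_a+(\sigma-w(-c))\,\xi_c\ge(\sigma-w(-c))\,\xi_b .
\]
So $\xi_{c'}\ge\xi_b/2$, and both $c$ and $c'$ decrease when $t$ decreases. The fourth term is continuous and never equals $-c$, and $\log|p|$ is concave. Hence the three conditions persist at the left end of our interval, and it is all of $[0,1]$. The image is a bridge with moduli $c'>c$.

Let $V_j$ and $V_j'$ be the variations of the logarithms of the smaller and the larger modulus along the $j$th image. Then $V_{j+1}\ge V_j+V_j'$ and $V'_{j+1}\ge V_j/2$, so $V_j'\to\infty$.
\end{proof}

\subsection{Proof of Theorem B}
For any root $\alpha$, the open set $B(\alpha)$ is disjoint from the other basins, and its closure is $\overline{A(\alpha)}$. Hence $J\subset\partial B(\alpha)$.

By Lemma \ref{lem:conf} and Proposition \ref{prop:null}, a disc that meets $A(\alpha)$ and no other basin is contained in $A(\alpha)$ up to a null set. Applied to discs in $B(\alpha)$, this shows that $B(\alpha)\setminus A(\alpha)$ is null. It also shows that such a disc lies in $B(\alpha)$. So every disc centred on $\partial B(\alpha)$ meets a second basin, and then all of them by Theorem A(a). Thus $\partial B(\alpha)=J$.

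For the last assertion we use the four-cycle built in the proof of \cite[Theorem B]{GJ19}. Let $\rho=(1+\sqrt5)/2$. Suppose that a function takes the values $\rho^2,\rho,-\rho,-\rho^2$ at the points $1,2,1+\rho,2+\rho$, and has derivative $-1$ at all four. Then its secant map has a four-cycle through $(1,2)$, with multipliers $0$ and $\rho^{-4}$.

Choose such a smooth function $f(x)=-x+\eta(x)$, with $f'<0$ and $\eta$ of compact support. Its secant step
\[
z=\frac{x\,\eta[x,y]-\eta(x)}{f[x,y]}
\]
is bounded, since by symmetry we may assume that $x\in\operatorname{supp}\eta$ unless $z=0$. Fix $R>\sup|z|+4$. Take a polynomial $p$ with simple real roots that is $C^1$-close to $f$ on $[-R,R]$ and has further roots on both sides of this interval. Dividing $p$ by its leading coefficient does not change $S$.

The square $(-R,R)^2$ is then invariant. It meets the basin of exactly one root $\alpha$, which is internal, and it contains an attracting four-cycle. Being connected, it contains a point of $\partial B(\alpha)\setminus J$. \qed

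\section{External roots: Proof of Theorem C}\label{sec:C}

Let $p$ have $k\ge3$ simple real roots. By symmetry we consider $\alpha_1$, and we assume that $\alpha_1=0$. Put $g(x)=p(x)/x$ and
\[
N=(-\infty,0),\qquad M=(0,\alpha_2),\qquad F=(\alpha_k,\infty).
\]
Let $\zeta$ be the critical point of $p$ in $M$. The function $|g|$ decreases on $(-\infty,\alpha_2)$. It follows from \eqref{eq:err} that $N^2\subset A(0)$, and symmetrically $F^2\subset A(\alpha_k)$. It also follows that consecutive terms in $N$ and $M$, in either order, are followed by a term in $M$, and that a pair in $(0,\zeta)^2$ is followed by a term in $N$. Hence $(-\infty,\zeta)^2$ is invariant.

Near $(\zeta,\zeta)$ the function $1/x_2=q/(x_1q-p(x_1))$ is analytic and vanishes at that point. Moreover,
\begin{equation}\label{eq:steps}
x_3=x_1-\frac{p(x_1)}{q(x_1,x_2)},\qquad x_4=x_3-\frac{p(x_3)}{q(x_3,x_2)},\qquad q(\,\cdot\,,x_2)=x_2^{k-1}\big(1+O(1/x_2)\big).
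\end{equation}
So, as in \cite{BF18}, $S^3$ is analytic there, and
\begin{equation}\label{eq:S3}
S^3(x,y)=(y,y)+O(r^2),\qquad r=\max(|x-\zeta|,|y-\zeta|).
\end{equation}

In the next lemmas, $U$ is a connected open set that meets $A(0)$ and no other basin. As in Lemma \ref{lem:conf}, along a path in $U\cap X$ starting in $A(0)$, all terms of large index stay in the arc $\hat\R\setminus[\alpha_2,\alpha_k]$.

\begin{lemma}\label{lem:odd}
If $k$ is odd, almost every seed in $U$ is attracted by $0$ or by the three-cycle of $\zeta$.
\end{lemma}

\begin{proof}
We use the coordinate $\tilde x=x/(\alpha_k-x)$. It sends the arc above to $(-\infty,\tilde\alpha_2)$, with $N$, $\infty$ and $F$ going to $(-1,0)$, $-1$ and $(-\infty,-1)$. Put $h(\tilde x)=1/g(x)$. The right side of \eqref{eq:ratio} is invariant under affine changes of $1/x$. So in the new coordinate we have the secant method for $\tilde x/h(\tilde x)$. For some $C>0$,
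\[
h(\tilde x)=C\,|1+\tilde x|\,\Phi\Big(\frac1{1+\tilde x}\Big),\qquad\Phi(s)=\prod_{j=2}^{k-1}\big|(1+\tilde\alpha_j)s-1\big|^{-1}.
\]
Thus $h''=C|1+\tilde x|^{-3}\Phi''>0$ for $\tilde x\ne-1$. So $h$ is strictly convex, with minimum $h(-1)=0$. We drop the tildes and use the notation of Section \ref{sec:B}.

The first formula in \eqref{eq:chord} now holds for pairs of any signs. Along our paths, and for large indices, $L(0)$ never vanishes. Indeed, $L(0)=0$ with $z$ finite forces $L\equiv0$, that is, $x=y=-1$, which does not occur for seeds in $X$. So almost every sequence from $U\setminus A(0)$ is eventually lingering and avoids $-1$. Lemma \ref{lem:itin} applies with the same proof, as does the convex version of Lemma \ref{lem:jump}. Let $a>b>0$ be a pair in such a sequence, jumping to $-c$.

\smallskip
\noindent\emph{Case (i): $h(-c)\le h(0)$.} The argument of Case (i) in Lemma \ref{lem:reg} shows that the positive terms decrease to a positive limit, and that the negative ones are isolated and tend to $-1$. In the original coordinate the latter tend to $\infty$, so $q\to0$ along the pairs in $M^2$. Hence the limit is $\zeta$, and the orbit tends to the three-cycle.

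\smallskip
\noindent\emph{Case (ii): $h(0)<h(-c)<h(b)$.} In the original coordinate, we have a pair $a>b$ in $M$ followed by $z\in F$, with $g(b)<g(z)<g(0)$. The function $p(x)/(z-x)$ is log-concave on $M$, because $(\alpha_k-x)/(z-x)$ is. It takes equal values at $a$ and $b$, so its derivative at $b$ is nonnegative:
\[
\sum_{j\ge2}\frac b{\alpha_j-b}\le\theta:=\frac z{z-b}.
\]
Since $g(z)>g(b)$, the inequality of the arithmetic and geometric means gives
\[
\frac zb\ge\sum_{j\ge2}\Big(1+\frac{z-\alpha_j}{\alpha_j-b}\Big)>2(k-1).
\]
So $\theta<4/3$ if $k=3$, and $\theta<8/7$ if $k\ge5$. As $(5/3)^2<3$ and $e^{8/7}<7/2$, in both cases
\[
\frac{g(0)}{g(b)}\le\Big(1+\frac\theta{k-1}\Big)^{k-1}<\frac4\theta .
\]
The next term $b_1\in(0,b)$ satisfies $1-b_1/b=(1-b_1/z)\,g(b)/g(z)>1/4$. Therefore $\sum_{j\ge2}b_1/(\alpha_j-b_1)<\frac34\theta<1$, which means that $b_1<\zeta$. Also $0<p(b_1)<3b\,g(b)<p(z)$, so the term after $b_1$ is less than $b_1$. The orbit has entered $(-\infty,\zeta)^2$, and its next pair of equal signs falls under Case (i).

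\smallskip
It remains to discard the lingering sequences for which $h(-c)>h(b)$ after every positive pair. Define $K$ and bridges for these sequences as in Proposition \ref{prop:null}, in the new coordinate.

A positive pair of $K$ has $c>1$. So $w(-c)\ge1>w(b)$, by convexity and $h(-1)=0$. A negative pair of $K$, with moduli $a>b$, has $b<1<a$ because it jumps. It jumps to some $c>0$ with $h(c)>h(-b)$ and $w(c)>0>w(-b)$. Thus $S^2(K)\subset K$. These inequalities for $w$ hold along every bridge, since $b$ and $c$ are monotone on it.

Now Lemma \ref{lem:jump} and \eqref{eq:xicc}, or their mirror images, give $\xi_c\ge\xi_a+\xi_b$ and $\xi_{c'}\ge\xi_b$. As before, bridges are mapped to bridges, and the variation of $\log a$ grows at least linearly. But this variation is bounded on positive bridges. So there are no bridges, and $K$ is null.
\end{proof}

The saddle at infinity in the next proof is one of those found in \cite{GJ22}.

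\begin{lemma}\label{lem:esc}
If $k$ is even, the seeds whose sequence alternates forever between $N$ and $F$ form a null set.
\end{lemma}

\begin{proof}
For consecutive terms $x,y,z$ we have $0<p(x)<p(y)$ and $|z|>|x|$. The sequence is unbounded, since otherwise $z-x=-p(x)/q$ would both tend to $0$ and stay away from it. So $|x_m|\to\infty$. In the coordinates $\tau=-x/y$ and $s=1/y$, we have $s\to0$ and $\limsup\tau\le1$.

The map $S$ becomes $(\tau,s)\mapsto(\tau',-s\tau')$. It is analytic near $(0,1]\times\{0\}$, where
\[
\tau'=\varphi(\tau)=\frac{1-\tau^k}{\tau+\tau^k}.
\]
Also, $\tau'$ is large when $\tau$ and $s$ are small. Hence the limit values of $\tau$ form a compact $\varphi$-invariant subset of $(0,1)$. On $(0,1)$ we have $d\log\varphi/d\log\tau<-1$, so this subset is the unique fixed point $\tau_*$. The eigenvalues at $(\tau_*,0)$ are $\varphi'(\tau_*)<-1$ and $-\tau_*$. The orbit therefore ends up in the local stable manifold of this saddle, which is a curve.
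\end{proof}

\begin{lemma}\label{lem:even}
If $k$ is even, almost every seed in $U$ belongs to $A(0)$.
\end{lemma}

\begin{proof}
Now $p<0$ on $M$ and $p>0$ on $N\cup F$. We first show that, for large $m$, no triple $(x,y,z)=(x_m,x_{m+1},x_{m+2})$ along our paths lies in $M^3$ or in $F\times M\times F$. Both conditions are open in the parameter and fail at the start, so it is enough to see that they are closed.

For $M^3$, formula \eqref{eq:err} shows that $z\ne0$ when $x,y\in M$, and that $z<0$ when in addition $y$ is near $0$. A limit with $x=0$ has $y=0$, so this covers all cases. For $F\times M\times F$, the limits $y=0$ and $x=\infty$ would give $z=y$, and otherwise $z$ lies between $y$ and $x$.

Consider a seed in $(U\cap X\cap E_S)\setminus A(0)$. If two consecutive terms are in $N\cup F$, all later terms are too. They must then alternate, and Lemma \ref{lem:esc} applies. Otherwise the sequence eventually consists of blocks $u_j,v_j,s_j$, with $u_j,v_j\in M$ and $s_j\in N\cup F$. Each block is of one of two types:
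\[
\begin{array}{lll}
s_j\in N,&q(u_j,v_j)<0,&v_j>u_{j+1}>v_{j+1};\\[2pt]
s_j\in F,&q(u_j,v_j)>0,&v_j<u_{j+1}<v_{j+1}.
\end{array}
\]

If $s_j,s_{j+1}\in N$, then $v_{j+1}<\zeta$, and all later blocks are of the first type. If $s_j,s_{j+1}\in F$, then $v_{j+1}>\zeta$, and all later blocks are of the second type. In either case the terms in $M$ converge monotonically to some $v\ne\zeta$, so $s_j$ is bounded. Then $p(v_j)=(v_j-u_{j+1})\,q(v_j,s_j)\to0$. The whole sequence would converge to the root $v$, which is excluded.

So the types alternate. It follows that $v_j$ and $u_{j+1}$ lie on the same side of $\zeta$, that this side alternates with $j$, and that $p(v_j)>p(u_{j+1})>p(v_{j+1})$. Suppose that the limit of these values is larger than $p(\zeta)$. Then $|u_j-v_j|$ stays away from $0$, so $q(u_j,v_j)\to0$ and $s_j\to\infty$. But then $v_{j+1}-u_{j+1}\to0$, a contradiction. Hence $(u_j,v_j)\to(\zeta,\zeta)$.

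Since $|v_j-\zeta|\le|v_{j+1}-v_j|$, \eqref{eq:S3} shows that the convergence is faster than any exponential. On the other hand, consider two $S^3$-orbits that start on one vertical line and stay close to $(\zeta,\zeta)$. By \eqref{eq:S3}, their difference stays in the cone $|\Delta u|\le2|\Delta v|$, and $|\Delta v|$ is at most halved at each step. So each vertical line contains at most one starting point of an orbit of our kind that stays close to $(\zeta,\zeta)$. These points form a null set.
\end{proof}

\subsection{Proof of Theorem C}
We saw in the proof of Theorem B that $J\subset\partial B(\alpha)$.

Let $k$ be even and $P\in\partial B(\alpha_1)$. By Lemma \ref{lem:even}, every disc centred at $P$ meets a second basin. By Theorem A(a) it then meets $A(\alpha_k)$. So $P\in\partial B(\alpha_k)$, and (a) follows by symmetry. Sequences starting in the quadrant $N\times F$ never enter $[\alpha_1,\alpha_k]$, so this quadrant meets no internal basin. It meets $A(\alpha_1)$ and $A(\alpha_k)$ near its two edges. Being connected, it contains a point of $\partial B(\alpha_1)\setminus J$.

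Let $k$ be odd. A small disc centred at a point of $\partial B(0)\setminus J$ misses some basin. By Theorem A(a) it meets only $A(0)$, and Lemma \ref{lem:odd} gives (b).

It remains to find such a point. Let $D=(\zeta-\delta,\zeta+\delta)^2$ with $\delta$ small. Since $p(\zeta)>0$ and $k-1$ is even, \eqref{eq:steps} and \eqref{eq:S3} give
\[
x_1-Cr^2<x_4<x_3<x_1\qquad\text{on }D\cap E_S .
\]
So $S^3$ maps $W\cap E_S$ into $W$, where $W=D\cup(-\infty,\zeta)^2$. The connected open set $W$ therefore meets $A(0)$ and no other basin. The same inequalities show that $S^3(V\cap E_S)\subset V$ for the open set
\[
V=\{(x,y)\in D\mid \zeta<y<x,\ \ x-\zeta<2(y-\zeta)\}.
\]
Hence $V$ misses $A(0)$, and $W$ contains a point of $\partial B(0)\setminus J$. \qed

\end{document}
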